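\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A classification of subordinators with closed-form transition probability semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all subordinators whose transition probabilities can be written in closed form, that is, by a finite formula built from algebraic operations, exponentials, logarithms, and sines and gamma functions of affine arguments. They are the inverse Gaussian, gamma, Poisson, negative binomial and arcsine subordinators, and those obtained from them by Kendall's identity. In particular, the inverse Gaussian, gamma and Kendall--Ressel processes are the only subordinators with a closed-form density. More generally, a L\'evy process with an exponential moment has a closed-form semigroup if and only if its variance function is a polynomial of degree at most three. The proof shows that a closed formula confines the Borel singularities of the saddle point expansion, and that this forces the Riemann surface of the variance function to be the sphere.
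\end{abstract}

\section{Introduction}

The Laplace exponent and the L\'evy measure of a subordinator are often easy to write down, but its transition density seldom is. As a result, the same handful of processes appears throughout the applications, whether in time-changed models of asset prices \cite{Cont}, in the potential theory of subordinate Brownian motion \cite{SV}, or in sampling formulae for random partitions \cite{Pitman}. Burridge, Kuznetsov, Kwa\'snicki and Kyprianou \cite{BKKK} enlarged the supply by means of Kendall's identity. Two of their families, built from the Poisson and gamma processes, need nothing beyond elementary functions and the gamma function. Their other families are written with Bessel functions or infinite series. One is left asking how many closed formulae remain to be found.

In this paper we answer that question. There are five basic subordinators with a closed-form semigroup, and Kendall's identity produces all the others from them. We assume nothing about the shape of the formula, which may contain sums, quotients, roots and nested exponentials and logarithms. We also assume nothing about the regularity of the L\'evy measure.

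The processes on the list are not new. They correspond to the exponential families with cubic variance function, classified by Letac and Mora \cite{LM} following the quadratic case of Morris \cite{Morris}. Letac and Mora also explained the role of first passage times in this class. What is new is that \emph{no other process has a closed form}. The closest earlier results that we know start from an exactness assumption. Daniels \cite{Daniels} and Bl{\ae}sild and Jensen \cite{BJ} showed that the renormalised saddle point approximation is exact only for the normal, gamma and inverse Gaussian laws, and Agranovsky \cite{Agr} studied surfaces whose stationary phase expansions terminate. In our setting the expansion need not terminate, and it usually diverges.

The paper has the following structure. Section \ref{sec_main} recalls Kendall's identity, defines closed forms and states the results. Section \ref{sec_proof} contains the proof. Section \ref{sec_examples} describes the resulting subordinators, and Section \ref{sec_appl} gives some applications and discusses the hypotheses.

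\section{Kendall's identity and main results}\label{sec_main}

Let $X$ be a non-deterministic real L\'evy process for which
\[
\kappa(\theta):=\ln \mathbb E[\ee^{\theta X_1}]
\]
is finite on an open interval $\Theta$. Every subordinator has this property. For $m\in\kappa'(\Theta)$ define $\theta_m$ by $\kappa'(\theta_m)=m$, and put
\[
V(m):=\kappa''(\theta_m),\qquad I(m):=m\theta_m-\kappa(\theta_m).
\]
We call $V$ the \emph{variance function} of $X$. It is analytic, and $I''=1/V$. We consider two situations.
\begin{itemize}
\item[(A)] The law of $X_t$ has a non-zero absolutely continuous part for some $t>0$. Then $p(t,\cdot)$ denotes the density of the absolutely continuous part.
\item[(L)] The process is integer-valued and its jump sizes generate $\Z$. Then $p(t,x):=\mathbb P(X_t=x)$.
\end{itemize}
In both cases we call $p$ the \emph{transition function}.

Suppose that $X$ is a driftless subordinator, either absolutely continuous or integer-valued, and let $a>0$. Take the first passage process of $t-aX_t$, remove its drift and its killing, and divide it by $a$. By Kendall's identity, as in Theorem 1 and Section 3.1 of \cite{BKKK}, the result is a subordinator whose transition function is, up to a factor $\ee^{\lambda t}$,
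\begin{equation}\label{kendall}
(K_ap)(t,x):=\frac{t}{t+ax}\,p(t+ax,x).
\end{equation}
Its variance function is $(1+am)^3V(m/(1+am))$. We let $K_0$ be the identity.

\begin{definition}\label{def_cf}
A \emph{closed form} is a real function of $(t,x)$ obtained from
\[
\text{real constants},\qquad t,\qquad x,\qquad \sin\ell(t,x),\qquad |\Gamma(\ell'(t,x))|,
\]
where $\ell$ ranges over real and $\ell'$ over complex affine functions, by finitely many of the following operations:
\begin{itemize}
\item[(a)] addition, subtraction, multiplication and division;
\item[(b)] $\exp$ and $\ln$;
\item[(c)] passing from $f_1,\dots,f_n$ to any real function $g$ with $g^n+f_1g^{n-1}+\dots+f_n=0$;
\item[(d)] passing from $f_1,\dots,f_n$ to $F(f_1,\dots,f_n)$, where $F$ is real-analytic near a compact box.
\end{itemize}
Undefined values, including those with arguments outside the box in (d), are set equal to $0$. A closed form is \emph{gamma-free} if it is built without $\Gamma$. We say that $p$ \emph{has a closed form} $f$ if $f(t,\cdot)$ is a version of $p(t,\cdot)$ for almost every $t>0$.
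\end{definition}

No continuity is required in (c), so formulae defined by cases are allowed. The class contains $\Gamma(\ell)$ for real $\ell$, and it is stable under variable powers and inverse trigonometric functions. By \cite[Section 4]{DMM94} it is stable under every function definable in the structure $\R_{\rm an,exp}$, for instance the real branches of the Lambert W-function. There are two restrictions: the gamma function is taken only at affine arguments, and the sine only at affine or bounded ones.

\begin{theorem}\label{thm_main}
Let $X$ be a L\'evy process as above, satisfying {\rm (A)} or {\rm (L)}.
\begin{itemize}
\item[(i)] Its transition function has a closed form if and only if $V$ is a polynomial of degree at most three.
\item[(ii)] It has a gamma-free closed form if and only if $V(m)=(\alpha+\beta m)^3$ for some constants $\alpha,\beta$. Up to scaling, reflection and drift, $X$ is then a Brownian motion or an inverse Gaussian subordinator.
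\end{itemize}
\end{theorem}

Here the inverse Gaussian family includes the stable subordinator of index $1/2$. The necessity of the conditions on $V$ is proved in Section \ref{sec_proof}. Their sufficiency follows from the classification of Letac and Mora \cite{LM}, which we now recall.

Up to affine maps and convolution powers, there are twelve natural exponential families whose variance function is a polynomial of degree at most three. One is the binomial family, and the other eleven are infinitely divisible. Thus $V$ is such a polynomial if and only if $X_t$ has the law of $cY_{bt}+dt$, where $b>0$, $c\neq0$, and the L\'evy process $Y$ has transition function
\begin{equation}\label{list}
\ee^{\theta x-\lambda t}(K_aq)(t,x).
\end{equation}
In this formula $q$ comes from Table \ref{tab}, $a\ge0$ with $a=0$ in the first three rows, and $\theta,\lambda$ are any constants that make the total mass equal to one. All of these functions are closed forms, and those in the first and third rows are gamma-free.

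\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{llll}
process & $x$ & $q(t,x)$ & variance function of \eqref{list}\\ \hline
Brownian & $\R$ & $(2\pi t)^{-1/2}\ee^{-x^2/2t}$ & $1$\\
Meixner & $\R$ & $\dfrac{2^{t-2}|\Gamma(\frac{t+ix}2)|^2}{\pi\Gamma(t)}$ & $1+m^2$\\
inverse Gaussian & $(0,\infty)$ & $t(2\pi x^3)^{-1/2}\ee^{-t^2/2x}$ & $m^3$\\
gamma & $(0,\infty)$ & $x^{t-1}/\Gamma(t)$ & $m^2(1+am)$\\
Poisson & $\Z_{\ge0}$ & $t^x/x!$ & $m(1+am)^2$\\
negative binomial & $\Z_{\ge0}$ & $\dfrac{\Gamma(t+x)}{\Gamma(t)\,x!}$ & $m(1+am)(1+(1+a)m)$\\
arcsine & $\Z_{\ge0}$ & $\dfrac{2^{x-1}t\,|\Gamma(\frac{x+it}2)|}{x!\,|\Gamma(1-\frac{x+it}2)|}$ & $m((1+am)^2+m^2)$
\end{tabular}
\caption{The basic transition functions, up to an exponential factor.}\label{tab}
\end{table}

\begin{theorem}\label{thm_sub}
A driftless subordinator satisfying {\rm (A)} or {\rm (L)} has a closed-form transition function if and only if, after rescaling time and space, that function is \eqref{list} with $q$ from one of the last five rows of Table \ref{tab}. In case {\rm (A)} the subordinator is therefore inverse Gaussian, gamma or Kendall--Ressel (the transform of gamma with $a>0$).
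\end{theorem}
\begin{proof}
Apply Theorem \ref{thm_main}. The process $cY_{bt}+dt$ is a driftless subordinator exactly when $c>0$, $d=0$ and $Y$ comes from one of the last five rows.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

Suppose that $p$ has a closed form $f$. An Esscher transform changes neither this property nor $V$, so we assume that $0\in\Theta$.

The proof starts from an observation in \cite{BKKK}: the restriction of $p$ to a ray through the origin determines, by a Laplace transform, the inverse of the function $z\mapsto\kappa(z)-mz$. We use a local version of this, valid for all L\'evy processes. A closed formula will tell us where the inverse function can be singular, and that will be enough to identify $V$.

\subsection{The saddle point expansion}

For fixed $m$, define $Z(u)$ near $u=0$ by
\begin{equation}\label{defZ}
\kappa(Z(u))-mZ(u)+I(m)=u^2,\qquad Z(0)=\theta_m,\quad Z'(0)>0.
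\end{equation}
For $y\in\{1,2\}$ write $\ee^{-yZ(u)}Z'(u)=\sum_k h_{y,k}u^k$, and introduce the formal series
\[
\varphi_y(t):=\sum_{k\ge0}(-1)^k\,\Gamma(k+\tfrac12)\,h_{y,2k}\,t^{-k}.
\]
The next result is standard for bounded densities. We need it without that assumption.

\begin{proposition}\label{prop_saddle}
There is an open interval $J\subset\kappa'(\Theta)$ such that for almost every $m\in J$ there is $\tau>0$ for which
\[
2\pi\sqrt t\,\ee^{tI(m)}f(t,mt+y)\sim\varphi_y(t),\qquad t\to\infty,\ t\in\tau\N,\quad y\in\{1,2\},
\]
in the sense of asymptotic series.
\end{proposition}
\begin{proof}
It suffices to show that for every small $\eta>0$ there is $c'>0$ such that, along $\tau\N$,
\begin{equation}\label{local}
f(t,mt+y)=\frac1{2\pi i}\int_{\theta_m-i\eta}^{\theta_m+i\eta}\ee^{t(\kappa(z)-mz)-yz}\,\dd z+O\big(\ee^{-t(I(m)+c')}\big).
\end{equation}
The substitution $z=Z(iv)$ and Laplace's method then give the expansion.

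In case (L) take $\tau=1/|m|$, so that $mt+y$ is an integer. For almost every $m$ we have $f=p$ at all times in $\tau\N$. Now \eqref{local} follows from Fourier inversion, because $\re\kappa(\theta_m+iv)<\kappa(\theta_m)$ for $0<|v|\le\pi$.

In case (A) choose $\tau$ such that $X_\tau$ has an absolutely continuous part and $f(n\tau,\cdot)$ is a version of $p(n\tau,\cdot)$ for all $n$. Write the law of $X_\tau$ as a sum $\nu_0+\nu_1$ of positive measures, where $\nu_1\ne0$ has a bounded, compactly supported density. Let $M_0,M_1$ be their moment generating functions. The measure $\sum_{k\ge2}\binom nk\nu_1^{*k}*\nu_0^{*(n-k)}$ has a continuous density $g_n$. The remainder $r_n:=f(n\tau,\cdot)-g_n$ satisfies
\[
\|r_n\|_1\le(n+1)M_0(0)^{n-1}=O(\ee^{-3cn})
\]
for some $c>0$. Hence $\sum_n\ee^{2cn}|r_n(mn\tau+y)|$ is integrable in $m$, and $r_n(mn\tau+y)=O(\ee^{-2cn})$ for almost every $m$. Since $I(\kappa'(0))=0$, we can choose $J\ni\kappa'(0)$ on which $\tau I<c$. Then $r_n$ is absorbed in the error term of \eqref{local}.

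The moment generating function of $g_n$ is
\[
\ee^{n\tau\kappa}-M_0^n-nM_1M_0^{n-1},
\]
and its modulus is at most $n^2|M_1|^2(|M_0|+|M_1|)^{n-2}$. We invert it along $\re z=\theta_m$, where $M_1$ is square integrable. On the part $|\im z|\ge\eta$ we have $\sup(|M_0|+|M_1|)<\ee^{\tau\kappa(\theta_m)}$, by the Riemann--Lebesgue lemma. On the part $|\im z|\le\eta$ the two subtracted terms are exponentially negligible, because $M_0(\theta_m)<\ee^{\tau\kappa(\theta_m)}$. This proves \eqref{local}.
\end{proof}

\subsection{Closed forms along a ray}

The Borel transform of $\varphi=\sum_{k\ge0}c_kt^{-k}$ is $\hat\varphi(s):=\sum_{k\ge1}c_ks^{k-1}/(k-1)!$. Let $\Lambda\subset\C$. We call a germ at $s_0$ \emph{$\Lambda$-continuable} if for every $L>0$ there is a finite set $F_L\subset\Lambda$ with the following property: the germ continues analytically along each Lipschitz path of length less than $L$ that starts at $s_0$ and afterwards avoids $F_L$. If poles are permitted, we call it \emph{meromorphically $\Lambda$-continuable}. This is \'Ecalle's endless continuability. We use the following theorem of Kamimoto and Sauzin.

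\begin{itemize}
\item[(KS)] \emph{Let $\Lambda$ be an additive group. Let $\psi_1,\dots,\psi_r$ be series without constant term whose Borel transforms are $\Lambda$-continuable, and let $F$ be a convergent power series. Then the Borel transform of $F(\psi_1,\dots,\psi_r)$ is $\Lambda$-continuable.}
\end{itemize}
This is Theorem 1.3 of \cite{KS} in the refined form proved in Section 5 there, and also stated in \cite[Section 2.2]{KS2}. The refinement says that the possible singular points for $F(\psi_1,\dots,\psi_r)$ are finite sums of those for the $\psi_j$. In particular, $\Lambda$-continuability at $0$ is preserved by convolution.

Along the ray $x=mt+y$, each argument of $\Gamma$ in a closed form is $At+C$ for some complex $A$ and $C$. We call the numbers $A$ the \emph{slopes}.

\begin{proposition}\label{prop_ray}
Let $f$ be any closed form, and suppose that $f(t,mt+y)\sim\varphi(t)\in\C[[1/t]]$ as $t\to\infty$ along $\tau\N$. Let $\Lambda$ be an additive group containing $2\pi iA$ and $2\pi i\bar A$ for every slope $A$. Then $\hat\varphi$ is $\Lambda$-continuable. If $f$ is gamma-free, then $\varphi$ converges.
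\end{proposition}

For functions definable in $\R_{\rm an,exp}$, the convergence statement is due to van den Dries, Macintyre and Marker \cite{DMM97}. We follow their idea of expanding in a growing scale of monomials, and we adjoin Stirling's series to the coefficients.

\begin{proof}
\emph{Step 1: the coefficients.} Choose $\delta\in(0,\pi/2)$ so small that $\re(A'\ee^{-i\delta})>0$ for each $A'\in\{\pm A,\pm\bar A\}$ with $\re A'>0$, where $A$ runs over the slopes. The same inequality holds for $A'$ on the positive imaginary axis.

Let $\cB$ be the set of series whose Borel transform is $\Lambda$-continuable and extends holomorphically, with at most exponential growth, to a sector around the ray $\arg s=\delta$. We identify $\psi=\sum c_kt^{-k}\in\cB$ with its Borel sum
\[
c_0+\int_0^{\infty\ee^{i\delta}}\ee^{-ts}\hat\psi(s)\,\dd s,
\]
which is analytic for large $t>0$ and tends to $c_0$. Write $\cB_0$ for the elements with $c_0=0$. By (KS) and the standard theory of Borel summation \cite[Chapter 5]{MS}, $\cB$ is an algebra containing $1/t$, elements of $\cB_0$ may be substituted into convergent power series, and summation commutes with these operations. Differentiating the Borel transform shows that $t\cB_0\subset\cB$.

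If $f$ is gamma-free, we let $\cB$ be the algebra of convergent series instead. It has the same properties. In both cases the aim is to show that $\varphi\in\cB$.

\emph{Step 2: a sequence of times.} Consider the frequencies, along the ray, of the sines in $f$, together with the numbers $\pi\re A$. After replacing $\tau$ by a multiple, we may assume that for each such frequency $\nu$ the number $\nu\tau/2\pi$ is an integer combination of rationally independent numbers $1,\beta_1,\dots,\beta_d$. By Kronecker's theorem there are integers $n_k\to\infty$ with the following property. If $t_k=n_k\tau$ and $\varepsilon_{j,k}$ is the fractional part of $n_k\beta_j$, then each of the sequences
\[
t,\quad 1/\varepsilon_1,\quad\dots,\quad1/\varepsilon_d
\]
tends to infinity, and does so more slowly than every iterated logarithm of its predecessor. Along these times, $\sin(\nu t+b)$ is a convergent power series in $\varepsilon_1,\dots,\varepsilon_d$ for each real $b$.

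Fix a free ultrafilter on the indices $k$, and identify two complex sequences if they agree on a set in the ultrafilter. We call the resulting classes \emph{numbers}. They form a field, the real numbers among them are ordered, and functions act on them termwise. A number is infinitesimal, bounded or infinite according to the limit of its modulus along the ultrafilter.

\emph{Step 3: expressions.} A \emph{scale} is a divisible multiplicative group $\fM\ni t$ of positive numbers, in which each element other than $1$ is infinitesimal or infinite. Its elements are called monomials. An \emph{expression} is
\[
\fa\,F(\fa_1,\dots,\fa_r,\psi_1,\dots,\psi_l),
\]
where $\fa\in\fM$, the $\fa_j\in\fM$ are infinitesimal, $\psi_j\in\cB_0$, and $F$ is a convergent complex power series. It is \emph{small} if $\fa=1$ and $F(0)=0$. Sums and products of expressions are expressions. An expression has a value, which is a number. It also has an \emph{expansion} $\sum c_\fb\fb$ in the Hahn field $\C((\fM))$, obtained by multiplying out the formal series. We claim the following.
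\begin{itemize}
\item[(i)] The part of the expansion supported on a coset of $t^\Z$ is a monomial times an element of $\cB$.
\item[(ii)] If the expansion is zero, so is the value.
\item[(iii)] If the expansion has leading term $c\fb$, then the value is $c\fb(1+G)$ for a small expression $G$.
\end{itemize}
We use Dickson's lemma, which says that every subset of $\Z_{\ge0}^r$ has finitely many minimal elements. Write $F=\sum F_{\alpha\beta}X^\alpha Y^\beta$, let $\rho$ be a radius at which this series converges absolutely, and put $\fa^\alpha:=\prod\fa_j^{\alpha_j}$.

To prove (i) and (ii), group the $\alpha$ into classes $\mathcal C$ according to the coset $\fa^\alpha t^\Z$. Each class has a largest monomial $\fa_{\mathcal C}$, so that $\fa^\alpha=\fa_{\mathcal C}t^{-n(\alpha)}$ with $n(\alpha)\ge0$. Set
\[
G_{\mathcal C}(T,Y):=\sum_{\alpha\in\mathcal C}\sum_\beta F_{\alpha\beta}T^{n(\alpha)}Y^\beta .
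\]
The multiplicative relations among $t,\fa_1,\dots,\fa_r$ form a finitely generated group. So for all $k$ in one set of the ultrafilter, all these relations hold, each $\fa_j$ is less than $\rho$, and each $\psi_j$ is analytic with modulus less than $\rho$ on $[t_k,\infty)$. For such $k$, every $G_{\mathcal C}$ converges absolutely for $|T|\le1/t_k$ and $|Y_j|\le\rho$, and the value at index $k$ is
\[
\fa\sum_{\mathcal C}\fa_{\mathcal C}\,G_{\mathcal C}(1/t,\psi).
\]
This gives (i). If the expansion vanishes, each $G_{\mathcal C}(1/t,\psi)$ is the zero element of $\cB$. Its sum then vanishes for large $t$, and hence on $[t_k,\infty)$ by analyticity. This gives (ii).

For (iii), divide by $c\fb$ and subtract $1$. In view of (ii), it suffices to show that an expansion supported on infinitesimal monomials is the expansion of a small expression. The indices $\alpha$ for which $\fa\fa^\alpha$ exceeds every power of $t$ contribute only monomials with that property, and the other indices contribute none. So the former can be discarded. By Dickson's lemma, what remains is a finite sum $\sum_i\fb_iF_i(\fa_1,\dots,\fa_r,\psi)$, with $F_i$ convergent and $\fb_i\le t^N$ for some $N\in\N$.

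Write $\psi_j=P_j(1/t)+t^{-N-1}\tilde\psi_j$, with $P_j$ a polynomial and $\tilde\psi_j\in\cB_0$. Replacing $\psi_j$ by $P_j(1/t)$ changes the sum by a small expression, since each $\fb_it^{-N-1}$ is infinitesimal. We are left with an expression in monomials alone. Its terms with monomial at least $1$ cancel. By Dickson's lemma again, the other terms form a finite sum of infinitesimal monomials times convergent series, which is a small expression. This proves (iii).

Let $\mathbb K(\fM)$ be the set of values of expressions. By (ii) and (iii), the value and the expansion determine each other, $\mathbb K(\fM)$ is a field, and its infinitesimal elements are the values of small expressions. Infinitesimal elements can therefore be substituted into convergent power series without leaving the field. By the implicit function theorem, $\mathbb K(\fM)$ is a henselian valued field. Its residue field is $\C$ and its value group is divisible, so it is algebraically closed. Its real elements are thus stable under operations (a), (c) and (d).

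\emph{Step 4: logarithms and exponentials.} Call $\fM$ \emph{admissible} if $\ln\fM\subset\mathbb K(\fM)$. By Step 2, the rational powers of $t,1/\varepsilon_1,\dots,1/\varepsilon_d$ and of their iterated logarithms generate an admissible scale. We start from this one.

If $\fM$ is admissible, (iii) shows that $\mathbb K(\fM)$ contains the logarithms of its positive elements. Now let $g\in\mathbb K(\fM)$ be real. If $g-\ln\fa$ is bounded for some $\fa\in\fM$, then $\ee^g\in\mathbb K(\fM)$. Otherwise $qg+\ln\fa$ is infinite for all $\fa\in\fM$ and all rational $q\ne0$. In that case $\fM\cdot\ee^{\Q g}$ is a larger admissible scale, and it contains $\ee^g$. So operation (b) is available, at the price of enlarging the scale.

\emph{Step 5: the gamma function.} Binet's formula states that
\[
\ln\Gamma(z)=(z-\tfrac12)\ln z-z+\tfrac12\ln2\pi+S(z),\qquad S(z)=\int_0^{\infty\ee^{i\vartheta}}\ee^{-z\zeta}B(\zeta)\,\dd\zeta,
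\]
for $|\vartheta|<\pi/2$ and $\re(z\ee^{i\vartheta})>0$. Here $B(\zeta)=\zeta^{-1}\big((\ee^\zeta-1)^{-1}-\zeta^{-1}+\frac12\big)$, whose poles are the non-zero points of $2\pi i\Z$. Let $z=At+C$, with $\re(A\ee^{-i\delta})>0$ and $2\pi iA\in\Lambda$. Then $S(z)\in\cB$, with Borel transform $A^{-1}\ee^{-Cs/A}B(s/A)$. Hence $\ln\Gamma(z)\in\mathbb K(\fM)$.

We deduce that, for each argument $z=At+C$ in $f$, the number $|\Gamma(z)|$ lies in $\mathbb K(\fM)$ for a suitable admissible scale. This is trivial if $A=0$.
\begin{itemize}
\item If $\re A>0$, use $2\ln|\Gamma(z)|=\ln\Gamma(z)+\ln\Gamma(\bar z)$.
\item If $\re A<0$, use $|\Gamma(z)|=\pi/(|\sin\pi z|\,|\Gamma(1-z)|)$ and $|\sin\pi z|^2=\sin^2(\pi\re z)+\sinh^2(\pi\im z)$.
\item If $\re A=0$, we may assume by conjugation that $\im A>0$. Both $z$ and $1-\bar z$ have slope $A$, and $D:=\ln\Gamma(z)-\ln\Gamma(1-\bar z)$ equals $(2\re C-1)\ln t$ plus a bounded element of $\mathbb K(\fM)$. Now use $|\Gamma(z)|^2=\pi\ee^D/\sin\pi\bar z$, noting that $\sin\pi\bar z$ is a linear combination of $\ee^{\pm\pi|A|t}$.
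\end{itemize}

\emph{Step 6: conclusion.} By induction on the construction of $f$, the number $f(t,mt+y)$ lies in some $\mathbb K(\fM)$. For each $N$ it differs from the $N$th partial sum of $\varphi$ by $O(t^{-N})$. By (iii), the expansion of this difference contains no monomial larger than $t^{-N}$. So the part of the expansion of $f(t,mt+y)$ supported on $t^\Z$ is exactly $\varphi$. By (i), $\varphi$ is an integer power of $t$ times an element of $\cB$. Since $t\cB_0\subset\cB$, it follows that $\varphi\in\cB$.
\end{proof}

\subsection{Continuation of the inverse function}

We return to the closed form $f$ of $p$. Its slopes $A(m)$ along the rays $x=mt+y$ are affine functions of $m$. Let $\cL$ be the additive group of affine functions generated by the rational constants and by the functions $2\pi iA(m)$ and $2\pi i\overline{A(m)}$. If $f$ is gamma-free, let $\cL=\{0\}$ instead. The group $\cL$ is countable. Put
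\[
\Lambda_m:=\{\lambda(m):\lambda\in\cL\}.
\]
For small $s>0$ define $\mu_m(s):=\kappa'(Z(i\sqrt s))$. Differentiating \eqref{defZ} gives
\begin{equation}\label{mu}
\mu_m=m-\Big(\frac{\dd}{\dd s}Z(i\sqrt s)\Big)^{-1},\qquad V(\mu_m)=(m-\mu_m)\mu_m'.
\end{equation}
Thus $\mu_m$ is a local inverse of the function
\begin{equation}\label{sm}
s_m(\mu):=\int_m^\mu\frac{m-v}{V(v)}\,\dd v .
\end{equation}

\begin{proposition}\label{prop_inverse}
For almost every $m\in J$, the germ of $\mu_m$ at each sufficiently small $s_0\in(0,\infty)\setminus\Lambda_m$ is meromorphically $\Lambda_m$-continuable.
\end{proposition}
\begin{proof}
Let $g_y$ be the Borel transform of $\varphi_y/t$. It is holomorphic in a disc $|s|<R$. By Propositions \ref{prop_saddle} and \ref{prop_ray}, it is $\Lambda_m$-continuable for almost every $m$. Termwise integration gives
\[
E_y(s):=\ee^{-yZ(i\sqrt s)}-\ee^{-yZ(-i\sqrt s)}=-\frac{iy}{\sqrt\pi}\int_0^s\frac{g_y(\sigma)}{\sqrt{s-\sigma}}\,\dd\sigma .
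\]
We show that $E_y$ is $\Lambda_m$-continuable from $s_0$. In the gamma-free case this is clear, because $g_y$ is entire and $E_y$ is $\sqrt s$ times an entire function.

In general, choose a rational $\rho\in(0,R/2)$, so that $\rho\in\Lambda_m$. By (KS), the convolution
\[
h(s):=\int_0^s g_y(\sigma)(\rho-s+\sigma)^{-1/2}\,\dd\sigma
\]
is $\Lambda_m$-continuable. It is holomorphic in the disc $|s|<R$ slit along $[\rho,R)$. Its boundary values from above and below satisfy
\[
h_+(\rho+s)-h_-(\rho+s)=2i\int_0^s\frac{g_y(\sigma)}{\sqrt{s-\sigma}}\,\dd\sigma,\qquad0<s<\rho .
\]
Each of the germs $h_\pm$ at $\rho+s_0$ is reached from $0$ along a path that avoids the countable set $\Lambda_m$. Hence both are $\Lambda_m$-continuable. Since $\Lambda_m-\rho=\Lambda_m$, so is $E_y$ at $s_0$.

It follows that $W:=\ee^{-Z(i\sqrt s)}=\frac12(E_1+E_2/E_1)$ is meromorphically $\Lambda_m$-continuable. By \eqref{mu}, so is $\mu_m=m+W/W'$.
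\end{proof}

\subsection{Rigidity of the variance function}

Shrink $J$ so that $J=U\cap\R$, where $U$ is a disc centred on the real axis in which $V$ is holomorphic and has no zeros. The next proposition is purely analytic.

\begin{proposition}\label{prop_rigid}
Let $U,J,V$ be as just described, let $\cL$ be a countable set of affine functions, and put $\Lambda_m=\{\lambda(m):\lambda\in\cL\}$. Suppose that for almost every $m\in J$ some local inverse $\mu_m$ of the function \eqref{sm} on $U$ is meromorphically $\Lambda_m$-continuable from a point $s_0\notin\Lambda_m$. Then $V$ is a polynomial of degree at most three. If $\cL=\{0\}$, then $V$ is the cube of an affine function.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the Riemann surface of the complete analytic continuation of $V$ over the Riemann sphere, with poles and algebraic branch points included \cite{Weyl}. It is connected and second countable, it contains $U$, and it carries two meromorphic functions $\mu$ and $V$. Distinct points of $\Sigma$ give distinct germs of $V$ as a function of $\mu$. Any meromorphic continuation of the pair $(\mu,V)$ to a connected Riemann surface is the pull-back from $\Sigma$ under a holomorphic map. We write $P_m$ for the point $m\in U\subset\Sigma$.

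Consider the meromorphic forms
\[
\dd z:=\frac{\dd\mu}V,\qquad\dd w:=\mu\,\dd z,\qquad\omega_m:=m\,\dd z-\dd w=(m-\mu)\,\dd z .
\]
Let $\Sigma^\circ$ be $\Sigma$ with the poles of $\dd z$ and $\dd w$ removed. There are countably many such poles, and each is a pole of $\omega_m$ for all but at most one $m$. So there is a set $M\subset J$ of full measure such that, for $m\in M$, the hypothesis holds and the poles of $\omega_m$ are exactly the points of $\Sigma\setminus\Sigma^\circ$.

Let $\widetilde\Sigma$ be the universal cover of $\Sigma^\circ$, and fix a lift of $U$ and primitives $z,w$ on $\widetilde\Sigma$. On $U$ the function $I:=\mu z-w$ satisfies $I''=1/V$. The function \eqref{sm} extends to $\widetilde\Sigma$ as
\[
s_m=mz-w-I(m),\qquad\dd s_m=\omega_m .
\]
Since $\cL$ is countable, the identity theorem gives the following fact.
\begin{itemize}
\item[$(\dagger)$] If $h$ is holomorphic near a subinterval of $J$, and $h(m)\in\Lambda_m$ for almost every $m$ in that subinterval, then $h$ is affine. In particular, there are no constants $z_*,w_*$ such that $mz_*-w_*-I(m)\in\Lambda_m$ for all $m\in M$.
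\end{itemize}

\emph{Step 1: lifting paths.} Let $m\in M$. Wherever $\mu_m$ is continued, the pair $(\mu_m,(m-\mu_m)\mu_m')$ continues $(\mu,V)$. It therefore defines a holomorphic map $\pi$ into $\Sigma$, with $\pi^*\omega_m=\dd s$. Hence $\omega_m$ has neither zeros nor poles on the image of $\pi$, and this image lies in $\Sigma^\circ$.

Let $\gamma$ be a path in $\widetilde\Sigma$ starting at the base point $\mu_m(s_0)\in U$. Suppose that its length in the metric $|\omega_m|$ is less than $L$, and that $s_m\circ\gamma$ avoids $F_L$. Continuing $\mu_m$ along $s_m\circ\gamma$ and applying $\pi$ gives a path in $\Sigma^\circ$. This path is the projection of $\gamma$. Indeed, the set of parameters at which the two agree is closed, and it is open because $s_m$ is a local coordinate there.

The set $s_m^{-1}(F_L)$ is discrete. So a compact path from the base point, with endpoint outside this set, can be moved off it with an arbitrarily small change of length. Applying this to an initial piece of a path, we obtain the following.
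\begin{itemize}
\item[$(*)$] If $\gamma:[0,1)\to\widetilde\Sigma$ has finite length for $|\omega_m|$, and the limit of $s_m\circ\gamma$ is not in $\Lambda_m$, then the projection of $\gamma$ converges to a point of $\Sigma^\circ$ at which $\omega_m\ne0$. In particular, $s_m\in\Lambda_m$ at every zero of $\omega_m$ in $\widetilde\Sigma$.
\end{itemize}

\emph{Step 2: $\omega_m$ has only one zero.} At a common zero of $\dd z$ and $\dd w$, we would have $mz-w-I(m)\in\Lambda_m$ for all $m\in M$, by $(*)$. This contradicts $(\dagger)$. So the zeros of $\omega_m$ in $\Sigma^\circ$ all lie over $\mu=m$. We claim that
\begin{equation}\label{fibre}
\mu^{-1}(m)=\{P_m\}\qquad\text{for every }m\in J .
\end{equation}
Suppose that some $Q\neq P_{m_0}$ lies over $m_0\in J$. Since $\mu$ is an open map, we may move $m_0$ slightly and assume that $Q\in\Sigma^\circ$ and that $\mu$ is unramified at $Q$. Let $Q(m)\in\widetilde\Sigma$ be a holomorphic local section of $\mu$ through a lift of $Q$. It is a zero of $\omega_m$. By $(*)$ and $(\dagger)$, the function $h(m):=s_m(Q(m))$ is affine. But $h'(m)=z(Q(m))-I'(m)$, and so
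\[
0=h''(m)=\frac1{V(Q(m))}-\frac1{V(P_m)} .
\]
Thus $V$ has the same germ at $Q$ as at $P_{m_0}$, which is a contradiction. This proves \eqref{fibre}. The only zero of $\omega_m$ in $\Sigma^\circ$ is therefore the simple zero $P_m$.

\emph{Step 3: completeness.} Fix $m\in M$. The metric $|\omega_m|$ on $\Sigma^\circ$ is flat away from $P_m$. Change it conformally near $P_m$ so that it becomes a smooth Riemannian metric. We show that this metric is complete.

If it is not, there is a geodesic of finite length that eventually leaves every compact set. Its tail is a straight segment in the coordinate $s_m$. Lift the tail to a path $\gamma$ in $\widetilde\Sigma$, parametrised so that
\[
s_m(\gamma(\zeta))=s_*+\ee^{i\vartheta}\zeta^4,\qquad\zeta\downarrow0 .
\]
Choose $\eta>0$ with $[m-\eta,m+\eta]\subset J$, and let $K:=\{P_{m'}:|m'-m|\le\eta\}$. This set is compact, so the projection of $\gamma$ eventually stays a fixed positive distance from $K$.

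Join the base point to $\gamma$, and let $L$ exceed by $2$ the length of the whole resulting path. For small $r$, the map $\zeta\mapsto s_*+\ee^{i\vartheta}\zeta^4$ sends the disc $\Delta:=\{|\zeta-r|<r\}$ into the complement of $F_L$, and it sends the radii of $\Delta$ to paths of length $O(r^4)$. We continue $\mu_m$ to $\gamma(r)$ as in Step 1, and then along these radii. This gives a holomorphic map $\pi:\Delta\to\Sigma^\circ$ that agrees with the projection of $\gamma$ on $(0,r]$. Its image has diameter $O(r^4)$, so it misses $K$ when $r$ is small.

By \eqref{fibre}, $\mu\circ\pi$ omits $[m-\eta,m+\eta]$. Hence $g:=1/(m-\mu\circ\pi)$ is holomorphic in $\Delta$ and omits $[1/\eta,\infty)$. The function $\sqrt{1/\eta-g}$ then has positive real part in $\Delta$, so it is $O(1/\zeta)$ as $\zeta\downarrow0$. Along $\gamma$ we obtain
\[
|\dd z|=|g|\,|\dd s_m|=O(\zeta^{-2})\,\zeta^3\,|\dd\zeta|,
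\]
which is integrable.

It follows that $\gamma$ has finite length for \emph{every} form $\omega_{m'}=\omega_m+(m'-m)\,\dd z$, and that $z$ and $w$ have finite limits $z_*,w_*$ along $\gamma$. The projection of $\gamma$ has no limit in $\Sigma^\circ$. By $(*)$, we have $m'z_*-w_*-I(m')\in\Lambda_{m'}$ for all $m'\in M$. This contradicts $(\dagger)$, and completeness follows.

\emph{Step 4: the surface is a sphere.} We use two classical results, which are combined in the same way in the theory of minimal surfaces.
\begin{itemize}
\item A Riemann surface carrying a complete conformal metric with integrable curvature is a compact Riemann surface with finitely many points removed (Huber \cite{Huber}).
\item If a form is holomorphic and zero-free in a punctured disc, and gives infinite length to every path tending to the puncture, then it has a pole there (see \cite[\S9]{Osserman}).
\end{itemize}
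Our metric has compactly supported curvature. So $\Sigma^\circ$ is a compact surface $\overline\Sigma$ with finitely many punctures, and $\omega_m$ has a pole at each of them. Near a puncture $\mu$ omits $[m-\eta,m+\eta]$, so it extends meromorphically, by Picard's theorem. By \eqref{fibre}, the map $\mu$ has degree one on $\overline\Sigma$.

Thus $\overline\Sigma$ is the sphere with coordinate $\mu$, and
\[
\omega_m=\frac{(m-\mu)\,\dd\mu}{V(\mu)}
\]
is a rational form whose only zero is at $\mu=m$. A finite pole of $V$ would be another zero, so $V$ is a polynomial. The order of $\omega_m$ at infinity is $\deg V-3$, and so $\deg V\le3$.

Finally, suppose that $\cL=\{0\}$. By $(*)$, $s_m$ vanishes at all lifts of $P_m$. So $\omega_m$ has no periods for any $m\in M$, and neither $\dd z$ nor $\dd w$ has a non-zero residue. A simple root of $V$ would give a residue of $\dd z$. A double root $\mu_0$ would give a residue of $\dd w-\mu_0\,\dd z$. Hence $V$ is constant or has a triple root.
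\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Sufficiency was noted in Section \ref{sec_main}. Conversely, Propositions \ref{prop_inverse} and \ref{prop_rigid} show that $V$ has the required form on $J$, and hence on $\kappa'(\Theta)$ by analyticity. The description of $X$ in (ii) is read off from Table \ref{tab}.
\end{proof}

\begin{remark}
The proof uses the formula for $p$ only when $t$ is large and $x/t$ lies in $J$. The initial Esscher transform lets us place $J$ near any point of $\kappa'(\Theta)$. So the conclusion holds as soon as $p$ has a closed form for large $t$ in one such cone, however narrow.
\end{remark}

\section{Examples}\label{sec_examples}

We now describe the subordinators of Theorem \ref{thm_sub}. The formulae are known, and we record them to show that a closed-form transition function always comes with an explicit L\'evy measure and Laplace exponent. For $a>0$, dividing \eqref{list} by $t$ and letting $t\to0$ gives the L\'evy density, or mass function,
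\[
\ee^{\theta x}\,\frac{q(ax,x)}{ax},\qquad x>0 .
\]

\subsection{Inverse Gaussian and gamma processes}

The inverse Gaussian family is mapped to itself by \eqref{kendall}. The gamma process gives the Kendall--Ressel process, for which
\[
(K_aq)(t,x)=\frac{t\,x^{t+ax-1}}{\Gamma(1+t+ax)} .
\]
Its Laplace exponent is expressed through the branch $W_{-1}$ of the Lambert function in \cite[Section 3.2]{BKKK}. By Theorem \ref{thm_sub}, there is no fourth family of subordinators with a closed-form density.

\subsection{Poisson, negative binomial and arcsine processes}

In these three cases $\sum_xq(t,x)\zeta^x=\ee^{tG(\zeta)}$, where $G(\zeta)$ is respectively $\zeta$, $-\ln(1-\zeta)$ and $\arcsin\zeta$. Let $\zeta(\xi)$ be the power series solving $\zeta=\xi\ee^{aG(\zeta)}$. Lagrange inversion gives $\sum_x(K_aq)(t,x)\xi^x=\ee^{tG(\zeta(\xi))}$. The subordinator \eqref{list} therefore has Laplace exponent
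\[
\Phi(z)=G(\zeta(\ee^{\theta}))-G(\zeta(\ee^{\theta-z})) .
\]
For $a>0$ these are the Abel, Tak\'acs and large arcsine families of \cite{LM}. The first is the example in \cite[Section 3.1]{BKKK}. The other two complete the list of closed forms that the method of that paper can produce.

\section{Applications}\label{sec_appl}

Theorem \ref{thm_main} reduces the existence of a closed form to a short calculation with the Laplace exponent. We illustrate this, and then examine the hypotheses.

\medskip\noindent
{\bf Example 1:} The Bessel subordinator with $\Phi(z)=\operatorname{arccosh}(1+z)$ has $V(m)=m^2\sqrt{1+m^2}$. So neither it nor any of its Kendall transforms has a closed-form density, and the Bessel functions in \cite[Section 3.4]{BKKK} cannot be eliminated.

\medskip\noindent
{\bf Example 2:} Let $X$ be a compound Poisson subordinator with absolutely continuous jumps. It satisfies (A), but $X_t$ has an atom, so $X$ is not on the list. Whatever the jump density, the density of $X_t$ on $(0,\infty)$ has no closed form in $(t,x)$.

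\medskip\noindent
{\bf Example 3:} Theorem \ref{thm_main}(i) remains true if we add to Definition \ref{def_cf} the polygamma functions, the incomplete gamma function $\Gamma(\nu,\cdot)$ and the Bessel function $K_\nu$, each of fixed real order and taken at positive affine arguments. Indeed, the polygamma functions are covered by differentiating Binet's formula, and
\begin{align*}
\Gamma(\nu,z)&=z^\nu\ee^{-z}\int_0^\infty\ee^{-z\zeta}(1+\zeta)^{\nu-1}\,\dd\zeta,\\
K_\nu(z)&=\sqrt{\frac{\pi z}2}\,\ee^{-z}\int_0^\infty\ee^{-z\zeta}\,{}_2F_1\big(\tfrac12+\nu,\tfrac12-\nu;1;-\tfrac\zeta2\big)\,\dd\zeta .
\end{align*}
For $z=At+C$ with $A>0$, both integrals belong to $\cB$ once $A\in\Lambda$. It is therefore enough to add the slopes $A(m)$ to the generators of $\cL$. None of these special functions yields a new process.

\medskip\noindent
{\bf Example 4:} For two-sided processes the exponential moment cannot be dropped. Let
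\[
\Psi(\xi)=|\xi|+\sum_{j=1}^nc_j\min(|\xi|,b_j),\qquad b_j,c_j>0 .
\]
By P\'olya's criterion, $\ee^{-t\Psi}$ is a characteristic function for all $t>0$. Its Fourier inverse is a finite sum of rational functions of $(t,x)$ multiplied by exponentials in $t$ and by sines and cosines in $x$. So the Cauchy process is one of infinitely many families with a gamma-free closed form and no exponential moment.

\medskip
Our argument does not cover gamma functions of non-affine arguments, or sines of general unbounded arguments. We do not know whether allowing them produces any further subordinator.

\begin{thebibliography}{99}
\bibitem{Agr} M. Agranovsky. Locally polynomially integrable surfaces and finite stationary phase expansions. arXiv:1901.03976.
\bibitem{BJ} P. Bl{\ae}sild and J. L. Jensen. Saddlepoint formulas for reproductive exponential models. \emph{Scand. J. Statist.} 12 (1985), 193--202.
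\bibitem{BKKK} J. Burridge, A. Kuznetsov, M. Kwa\'snicki and A. E. Kyprianou. New families of subordinators with explicit transition probability semigroup. \emph{Stochastic Process. Appl.} 124 (2014), 3480--3495. arXiv:1402.1062.
\bibitem{Cont} R. Cont and P. Tankov. \emph{Financial Modelling with Jump Processes}. Chapman \& Hall, 2004.
\bibitem{Daniels} H. E. Daniels. Exact saddlepoint approximations. \emph{Biometrika} 67 (1980), 59--63.
\bibitem{DMM94} L. van den Dries, A. Macintyre and D. Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.} 140 (1994), 183--205.
\bibitem{DMM97} L. van den Dries, A. Macintyre and D. Marker. Logarithmic-exponential power series. \emph{J. London Math. Soc.} 56 (1997), 417--434.
\bibitem{Huber} A. Huber. On subharmonic functions and differential geometry in the large. \emph{Comment. Math. Helv.} 32 (1957), 13--72.
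\bibitem{KS} S. Kamimoto and D. Sauzin. Iterated convolutions and endless Riemann surfaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 20 (2020), 177--215. arXiv:1610.05453.
\bibitem{KS2} S. Kamimoto and D. Sauzin. Nonlinear analysis with endlessly continuable functions. arXiv:1509.01473.
\bibitem{LM} G. Letac and M. Mora. Natural real exponential families with cubic variance functions. \emph{Ann. Statist.} 18 (1990), 1--37.
\bibitem{MS} C. Mitschi and D. Sauzin. \emph{Divergent Series, Summability and Resurgence I}. Lecture Notes in Math. 2153, Springer, 2016.
\bibitem{Morris} C. N. Morris. Natural exponential families with quadratic variance functions. \emph{Ann. Statist.} 10 (1982), 65--80.
\bibitem{Osserman} R. Osserman. \emph{A Survey of Minimal Surfaces}. Second edition, Dover, 1986.
\bibitem{Pitman} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.
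\bibitem{SV} R. Song and Z. Vondra\v cek. Potential theory of subordinate Brownian motion. In \emph{Potential Analysis of Stable Processes and its Extensions}, Lecture Notes in Math. 1980, Springer, 2009.
\bibitem{Weyl} H. Weyl. \emph{The Concept of a Riemann Surface}. Third edition, Addison-Wesley, 1964.
\end{thebibliography}

\end{document}
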